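\documentclass[prl,twocolumn,longbibliography]{revtex4-1}
\usepackage{amssymb,amsmath,physics}
\usepackage[colorlinks]{hyperref}

\newcommand{\Qq}{Q_{\rm q}}
\newcommand{\phiq}{\phi_{\rm q}}
\newcommand{\phiw}{\phi_{\rm w}}
\newcommand{\Hq}{H_{\rm q}}
\newcommand{\HR}{H_{\rm QRM}}
\newcommand{\CS}{C_\Sigma}
\newcommand{\half}{\tfrac12}
\newcommand{\bphi}{\boldsymbol\phi}
\newcommand{\be}{\boldsymbol\eta}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bs}{\mathbf s}
\newcommand{\bc}{\mathbf c}
\newcommand{\bB}{\mathbf B}
\newcommand{\bJ}{\mathbf J}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Closed-form optimal gauge and error bounds for the multimode Rabi
model in circuit QED}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The accuracy of a two-level truncation in circuit QED depends on the gauge.
For a multimode environment, the best gauge has so far been estimated or
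found numerically, without a guarantee on the remaining error. We prove a
two-sided bound on the error of every level of the multimode Rabi model below
the first discarded qubit state. It holds in any gauge, at any coupling
strength, and for any number of modes. The bound leads to a mode-dependent
gauge that we give in closed form in terms of the admittance of the
environment. We prove that this gauge minimizes the error of the ground-state
energy at arbitrary coupling, up to explicit terms of the size of the
tunneling amplitude. In this gauge, the environment enters the error bound
through a single capacitance ratio. For a transmission line, the bound is
uniform in the length of the line and in the mode cutoff.
\end{abstract}
\maketitle

The quantum Rabi model (QRM) describes a superconducting qubit in a linear
environment once all but two levels of the qubit have been discarded
\cite{Blais}. A gauge transformation mixes qubit and environment, so the
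result depends on the gauge in which the levels are discarded
\cite{DeBernardis,Stokes19,DiStefano,StokesRMP}. Roth, Hassler, and
DiVincenzo proposed to exploit this freedom \cite{Roth}. They used one gauge
parameter for all modes and argued from second-order perturbation theory that
its best value is governed by an averaged mode frequency divided by the
second transition frequency of the qubit. Mehta \emph{et al.}\ coupled the
slow modes of a transmission line through the flux and the fast modes through
the charge \cite{Mehta}. Arwas, Manucharyan, and Ciuti showed, by exact
diagonalization with up to three modes, that the optimum differs from mode to
mode and depends on the observable \cite{Arwas}; see also Ref.~\cite{Qing}.
Other work corrects the QRM perturbatively \cite{Lamberto,Tomonaga} or uses a
frame that decouples at very strong coupling \cite{Ashida}. To our knowledge,
there is neither a formula for the optimal multimode gauge of an anharmonic
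qubit nor a nonperturbative bound on the resulting error.

Here we provide both. We write the circuit Hamiltonian exactly as a qubit
with a dressed capacitance plus a sum of squares. This encloses the true
energies between quantities that are known from the QRM and the qubit alone.
The width of the enclosure suggests a criterion for the gauge, which we solve
for an arbitrary environment. We then prove that the solution is optimal for
the ground-state energy, and we find the optimum for each excited level at
weak coupling. All derivations are given in the Supplement.

\textit{General case}.---We study the circuit of Ref.~\cite{Roth} and set
$\hbar=1$. The qubit has the Hamiltonian $\Hq=\Qq^2/2\CS+W(\phiq)$. The
potential $W$ is even and smooth, grows at least quadratically, and has
polynomially bounded derivatives. This includes the fluxonium at half a flux
quantum and the quartic double well. The environment consists of $N$ series
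$LC$ branches with frequencies $\omega_k=(L_kC_k)^{-1/2}$. With one gauge
parameter $\eta_k$ per mode and $s_k=1-\eta_k$, the Hamiltonian is
\begin{align}\label{eq:H}
H(\be)={}&\frac{(\Qq-\be\cdot\bQ)^2}{2\CS}+W(\phiq)\nonumber\\
&+\sum_{k=1}^N\Bigl[\frac{Q_k^2}{2C_k}
+\frac{(\phi_k-s_k\phiq)^2}{2L_k}\Bigr].
\end{align}
The flux gauge has $\eta_k=0$ and the charge gauge has $\eta_k=1$. We call a
gauge uniform if all $\eta_k$ are equal.

By a doublet we mean the two lowest eigenstates $\ket0,\ket1$ of
$\Qq^2/2C'+W$ for some capacitance $C'$. References \cite{Roth,Arwas} use the
bare doublet, $C'=\CS$. Let $P$ project onto the doublet, and write
$P\phiq P=\phi_{10}\sigma^x$ and $P\Qq P=Q_{10}\sigma^y$. The QRM is
$\HR=PHP$, that is,
\begin{align}\label{eq:QRM}
\HR={}&P\bigl(\Hq+\half\Lambda\phiq^2\bigr)P
+\half\bQ\cdot M\bQ+\half\norm{\bphi}_L^2\nonumber\\
&-\sum_k\Bigl[\frac{s_k\phi_{10}}{L_k}\sigma^x\phi_k
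+\frac{\eta_kQ_{10}}{\CS}\sigma^yQ_k\Bigr].
\end{align}
Here $\norm{\mathbf x}_L^2=\sum_kx_k^2/L_k$, $\Lambda=\norm{\bs}_L^2$, and
$M=\mathrm{diag}(C_k^{-1})+\be\be^T/\CS$. As in Ref.~\cite{Arwas}, the
diamagnetic terms are kept. We denote the eigenvalues of $H$ by
$E_0\le E_1\le\dots$ and those of $\HR$ by $e_0\le e_1\le\dots$. The
Rayleigh-Ritz principle gives $E_j\le e_j$ \cite{ReedSimon,Tomonaga}. The
task is to bound $E_j$ from below.

\textit{A bound on the truncation error}.---Each gauge defines a capacitance
ratio and a dressed capacitance,
\begin{equation}\label{eq:rho}
\rho=\sum_k\frac{\eta_k^2C_k}{\CS},\qquad C_*=(1+\rho)\CS .
\end{equation}
Let $c_k=\eta_kC_k$, and let $K$ be the positive matrix that solves
$KMK=\mathrm{diag}(L_k^{-1})$. Then, without approximation,
\begin{gather}
H(\be)=H_*+\half\bB^\dag M\bB+\text{const},\label{eq:sos}\\
H_*=\frac{\Qq^2}{2C_*}+W,\qquad \bB=K\bphi+i\bQ-\bJ,\nonumber
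\end{gather}
where $\bJ=K\bs\,\phiq+i\bc\,\Qq/C_*$ acts on the qubit only. Dressed masses
are familiar from the elimination of fast modes \cite{Leggett} and from
Ref.~\cite{Ashida}. The particular value $C_*$ is useful because it leaves a
nonnegative remainder.

We truncate to the dressed doublet, $C'=C_*$. Let $\Delta_{mn}$ be the
transition frequencies of $H_*$ and $\phi_{mn}$ the matrix elements of
$\phiq$. We measure energies from the lowest eigenvalue of
$H_*+\text{const}$, so that $E_j\ge0$. With
$\norm{\mathbf x}_M^2=\mathbf x^\dag M\mathbf x$, define
\begin{align}
\delta&=\max_{n=0,1}\frac12\sum_{m\ge2}\abs{\phi_{mn}}^2
\norm{K\bs-\Delta_{mn}\bc}_M^2,\label{eq:delta}\\
\chi(e)&=\max_{n=0,1}\frac12\sum_{m\ge2}\abs{\phi_{mn}}^2
\frac{\norm{K\bs+\Delta_{mn}\bc}_M^2}{\Delta_{m0}-e}.\label{eq:chi}
\end{align}
Our first result is that every level with $e_j<\Delta_{20}$ obeys
\begin{equation}\label{eq:bound}
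0\le e_j-E_j\le\delta+\chi(e_j)\,E_j .
\end{equation}
There is no condition on the gauge, the coupling, or $N$. Since
$E_j\le e_j$, the bound can be evaluated without solving the full problem.
Its right-hand side also bounds the error of the transition energy
$e_j-e_0$, and hence the spectral deviation $\sigma$ used in
Refs.~\cite{Roth,Arwas}. The two lowest levels satisfy in addition
\begin{equation}\label{eq:doublet}
0\le E_j\le e_j\le\delta+(1+\rho/4)\Delta_{10},\qquad j=0,1 .
\end{equation}
In the flux gauge $C_*=\CS$, so these bounds cover the customary dipole-gauge
QRM as a special case.

\textit{The optimal gauge}.---The term $\delta$ is the energy cost of
processes that create a photon and take the qubit out of the doublet. In a
double well, the dominant transitions $0\to3$ and $1\to2$ both lie near the
plasma frequency. Equation~\eqref{eq:delta} therefore suggests the criterion
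\begin{equation}\label{eq:crit}
K\bs=\Omega\,\bc
\end{equation}
with a single frequency $\Omega$. These are $N$ coupled nonlinear equations,
because $K$ depends on $\be$. They can be solved exactly. For any auxiliary
inductance $L_*>0$, put
\begin{equation}\label{eq:G}
G(\nu)=\frac1{L_*^{-1}+\CS\nu^2+\nu Y(\nu)},\quad
v=\int_0^\infty\!\frac{d\nu}\pi\,G(\nu).
\end{equation}
Here $Y(\nu)=\sum_k\nu/[L_k(\nu^2+\omega_k^2)]$ is the admittance of the
environment at the real Laplace frequency $\nu$. Our second result is that
\begin{equation}\label{eq:eta}
\eta_k=\frac1v\int_0^\infty\!\frac{d\nu}\pi\,G(\nu)\,
\frac{\omega_k^2}{\omega_k^2+\nu^2}
\end{equation}
solves Eq.~\eqref{eq:crit}, with
\begin{equation}\label{eq:Cstar}
C_*=\frac{L_*}{4v^2},\qquad\Omega=\frac1{\sqrt{L_*C_*}},\qquad
\Lambda=\frac\rho{L_*}.
\end{equation}
The parameter $\eta_k$ lies between 0 and 1 and increases strictly with
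$\omega_k$. The gauge is thus a smooth version of the division into slow and
fast modes made in Ref.~\cite{Mehta}.

In this gauge, the constants of Eq.~\eqref{eq:bound} become
\begin{align}
\delta&=\frac{\rho\,C_*}2\max_{n=0,1}\sum_{m\ge2}
(\Delta_{mn}-\Omega)^2\abs{\phi_{mn}}^2,\label{eq:deltaopt}\\
\chi(e)&\le\rho\,(1+f)\,
\frac{(\Omega+\Delta_{21})(\Omega+\Delta_{20})}
{4\Delta_{21}(\Delta_{20}-e)},\label{eq:chiopt}
\end{align}
where $f=2C_*\Delta_{10}\phi_{10}^2\le1$ is the oscillator strength of the
qubit transition. For given qubit and $L_*$, the environment enters only
through $\rho$. The additive error $\delta$ is set by the spread of the
discarded transitions around $\Omega$. For a double well with
$\Omega\approx\Delta_{21}$ and small $f$, the relative error $\chi$ of the
low-lying levels is about $\rho$.

A small upper bound does not yet show that other gauges are worse. Our third
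result does. Fix any doublet, bare or dressed, and let
$d_n=\mel n{\phiq^2}n-\phi_{10}^2$ and $\bar d=(d_0+d_1)/2$. There is exactly
one $L_*$ with
\begin{equation}\label{eq:match}
v=\bar d .
\end{equation}
Let $\be$ be the corresponding gauge \eqref{eq:eta}. Then every gauge $\be'$
satisfies, on a common energy scale,
\begin{equation}\label{eq:opt}
e_0(\be')-e_0(\be)\ge\frac{\bar d}2\sum_k\frac{(\eta_k'-\eta_k)^2}{L_k}
-\tau(\be').
\end{equation}
With $h_n=\mel n\Hq n$ and $\Lambda'=\Lambda(\be')$, the remainder is
\begin{align}\label{eq:tau}
\tau(\be')={}&\frac{\abs{h_1-h_0}}2+\frac{\Lambda'\abs{d_1-d_0}}4\nonumber\\
&+\frac{Q_{10}^2}{2\CS}+\abs{Q_{10}\phi_{10}}\sqrt{\Lambda'/\CS}.
\end{align}
Each term contains a tunneling matrix element between the localized states
$\ket\pm=(\ket0\pm\ket1)/\sqrt2$. Up to these terms, the optimization over
$N$ gauge parameters is reduced to the scalar equation \eqref{eq:match}, at
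any coupling. This equation also has a self-consistent solution with
$C'=C_*$, for which Eqs.~\eqref{eq:bound} and \eqref{eq:opt} hold together.

\textit{Deep wells}.---Suppose that $W$ has exactly two global minima
$\pm\phiw$, both nondegenerate. We scale all inductances by $z$, and all
capacitances and $W$ by $1/z$. For a fluxonium, $z\propto\sqrt{E_C/E_J}$.
The mode frequencies and the plasma frequency stay fixed as $z\to0$, while
the flux couplings grow as $z^{-1/2}$. This is a limit of large anharmonicity
and deep strong coupling.

In this limit $\tau$ vanishes faster than any power of $z$. For any fixed
$C'/\CS$, Eqs.~\eqref{eq:eta} and \eqref{eq:match} give the minimizer of
$e_0-E_0$ to all orders in $z$. For the dressed doublet, one may simply take
\begin{equation}\label{eq:curv}
L_*^{-1}=W''(\phiw).
\end{equation}
Then $\delta=O(z)$, and the two lowest levels of the QRM are exact up to
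$O(z)$, however large $\rho$ is. Every other fixed gauge, with its own
dressed doublet, leaves an error $e_0-E_0$ that is bounded away from zero. If
at least two mode frequencies differ, the same is true of every uniform gauge
with any $C'$.

\textit{Weak coupling}.---At weak coupling, the optimum can be found for each
level, with tunneling fully included. Consider a nondegenerate level below
$\Delta_{20}$ with qubit state $n$ and photon numbers $n_k$. To second order
in the coupling, its error is
\begin{align}\label{eq:second}
e-E={}&\sum_k\sum_{m\ge2}C_k\omega_k\abs{\phi_{mn}}^2
\biggl\{\frac{[\omega_k-\eta_k(\omega_k+\Delta_{mn})]^2}
{2(\omega_k+\Delta_{mn})}\nonumber\\
&+n_k\Delta_{mn}\Bigl[\eta_k^2
+\frac{\omega_k^2}{\Delta_{mn}^2-\omega_k^2}\Bigr]\biggr\}.
\end{align}
For an anharmonic qubit, the unique minimum lies at
\begin{equation}\label{eq:weak}
\eta_k=\frac{\omega_k}{\omega_k+(2n_k+1)\Omega_n},\quad
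\Omega_n=\frac{1-(-1)^nf}{2\CS d_n}.
\end{equation}
This replaces the averaged frequency ratio of Ref.~\cite{Roth} by one ratio
per mode, in which all discarded levels are summed. The photon term in
Eq.~\eqref{eq:second} is smallest at $\eta_k=0$. Photon frequencies are
therefore best in the flux gauge, while the ground state prefers a mixed
gauge. This agrees with the trends found numerically in Ref.~\cite{Arwas}.

\textit{Single resonator}.---For $N=1$, Eq.~\eqref{eq:eta} gives
\begin{equation}\label{eq:single}
\eta_1=\frac{\omega_1}{\omega_1+\Omega_{\rm p}},\qquad
\Omega_{\rm p}=(L_*\CS)^{-1/2},
\end{equation}
at any coupling. This is the form of the Jaynes-Cummings gauge
\cite{Drummond,Stokes19}, in which the ground state of a harmonic dipole and
a field is known to be a product \cite{StokesRMP}; see also
Ref.~\cite{Dutta}. Our construction uses the same factorization. The
difference is that we tune the gauge to the discarded transitions rather than
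to the qubit transition.

This example shows that Eq.~\eqref{eq:bound} is sharp. For $z\to0$ with
Eq.~\eqref{eq:curv}, the photon frequency of the QRM tends to
$\omega_1\sqrt{1+\rho}$. If $\omega_1\ll\Omega_{\rm p}$, the true frequency
tends to $\omega_1/\sqrt{1+\rho}$. Their ratio is $1+\rho$, which is also the
limit of $1+\chi$.

\textit{Transmission line}.---Finally, let the environment be an open-ended
line with impedance $R$ and delay $T$. Its admittance is $\tanh(\nu T)/R$, so
$\omega_k=(k-\half)\pi/T$ and $L_k=RT/2$. For any number $N$ of retained
modes we have $Y\le1/R$. Equations \eqref{eq:G} and \eqref{eq:Cstar} then
give
\begin{equation}\label{eq:line}
\rho\le\frac{\pi^2(1-\zeta^2)}{4\arccos^2\zeta}-1
=\frac{4\zeta}\pi+O(\zeta^2)
\end{equation}
for $\zeta=\sqrt{L_*/\CS}/2R<1$. For a fixed qubit and fixed $L_*$, all
levels at a fixed distance below $\Delta_{20}$, and all transitions between
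them, are thus correct up to $O(\zeta)$, uniformly in $N$ and $T$.

Uniform gauges with the bare doublet behave differently. If $\eta'\ne1$,
Eq.~\eqref{eq:opt} implies
\begin{equation}\label{eq:div}
e_0-E_0\ge(1-\eta')^2\min(d_0,d_1)\frac N{RT}-O(\sqrt N),
\end{equation}
which diverges with the cutoff for any anharmonic qubit. At second order, the
error of the qubit frequency also grows linearly with $N$ unless $d_0=d_1$.
If $\eta'\ne0$, the second-order relative error of the lowest photon
frequency is at least $(1-f)\eta'^2C_1/2\CS$. Since $C_1=8T/\pi^2R$, this
error grows with the length of the line.

\textit{Conclusion}.---We have bounded the truncation error of the multimode
Rabi model at arbitrary coupling and determined the optimal gauge in closed
form. One computes $\be$ and $C_*$ from the admittance, and truncates the
qubit with capacitance $C_*$. Equation~\eqref{eq:bound} then certifies the
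spectrum even when there are too many modes for exact diagonalization.

Two limitations remain. Beyond weak coupling, we have proved optimality for
the ground-state energy only. A particular transition can be more accurate in
another gauge, where the errors of its two levels cancel. Also, the bound
controls the relative error of the qubit splitting only when it is small
compared with that splitting, which need not hold in very deep wells.

\onecolumngrid
\clearpage
\setcounter{equation}{0}
\renewcommand\theequation{S\arabic{equation}}
\section*{Supplement}

\section{Gauge transformation and sum of squares}
The substitution $\psi(\phiq,\bphi)\mapsto\psi(\phiq,\bphi+\be\phiq)$ is
unitary. It replaces $\bphi$ by $\bphi+\be\phiq$ and $\Qq$ by
$\Qq-\be\cdot\bQ$, and so turns $H(\mathbf0)$ into Eq.~\eqref{eq:H}. The
potential is confining, so the spectrum is discrete. Operator identities and
inequalities below are meant as quadratic forms.

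Write $L=\mathrm{diag}(L_k)$. The unique positive solution of $KMK=L^{-1}$ is
$K=M^{-1/2}(M^{1/2}L^{-1}M^{1/2})^{1/2}M^{-1/2}$. The definitions of $M$ and
$\bc$ give
\begin{equation}\label{S:rel}
M\bc=\frac{C_*}{\CS}\be,\qquad\norm{\bc}_M^2=\rho C_*,\qquad
\be\cdot M^{-1}\be=\frac{\rho\CS}{1+\rho},\qquad
\norm{K\bs}_M^2=\Lambda .
\end{equation}
Let $x$ and $p$ be any two Hermitian qubit operators. Set
$\mathbf b=K(\bphi-\bs x)+i\bQ$ and $\bB=\mathbf b-i\bc\,p/C_*$. The
canonical commutators of the modes and Eq.~\eqref{S:rel} yield
\begin{align*}
\mathbf b^\dag M\mathbf b&=\bQ\cdot M\bQ+\norm{\bphi-\bs x}_L^2
-\mathrm{tr}(KM),\\
\bB^\dag M\bB&=\mathbf b^\dag M\mathbf b
+\frac i{\CS}\bigl(p\,\be\cdot\mathbf b-\be\cdot\mathbf b^\dag p\bigr)
+\frac{\rho\,p^2}{C_*}.
\end{align*}
The bracket equals $2ip\,\be\cdot\bQ-(\be\cdot K\bs)[p,x]$. Hence
\begin{equation}\label{S:square}
\half\bQ\cdot M\bQ+\half\norm{\bphi-\bs x}_L^2-\frac{p\,\be\cdot\bQ}{\CS}
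=\half\bB^\dag M\bB+\half\mathrm{tr}(KM)-\frac{\rho\,p^2}{2C_*}
+\frac{\be\cdot K\bs}{2\CS}\,i[p,x].
\end{equation}
For $x=\phiq$ and $p=\Qq$, the left-hand side is $H-\Hq$ and $i[p,x]=1$.
Since $1/\CS-\rho/C_*=1/C_*$, we obtain Eq.~\eqref{eq:sos} with the constant
$\half\mathrm{tr}(KM)+\be\cdot K\bs/2\CS$.

\section{Error bound}
With our zero of energy, $H=h+\half\bB^\dag M\bB$, where
$h=\sum_m\Delta_{m0}\dyad m$. The eigenstates $\ket m$ of $H_*$ have parity
$(-1)^m$. From $\Qq=iC_*[H_*,\phiq]$ we get
\begin{equation}
\bJ_{mn}=\phi_{mn}\,(K\bs-\Delta_{mn}\bc),
\end{equation}
which vanishes if $m-n$ is even. For a vector of states we write
$\norm{\bB\psi}_M^2=\sum_{kl}M_{kl}\braket{B_k\psi}{B_l\psi}$. Let
$P^\perp=1-P$.

First take $u=Pu$. Mode operators commute with $P$, so
$P^\perp\bB u=-P^\perp\bJ u$. The components of $u$ along $\ket0$ and $\ket1$
are sent to qubit states of opposite parity. Therefore
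$\half\norm{P^\perp\bB u}_M^2\le\delta\norm u^2$, and
\begin{equation}\label{S:upper}
\mel u{\HR}u\le\mel uhu+\half\norm{P\bB u}_M^2+\delta\norm u^2 .
\end{equation}

Now take a general state $\psi=u+r$, with $u=P\psi$ and
$r=\sum_{m\ge2}\ket m r_m$. Fix $0\le e<\Delta_{20}$ and put
$w=2\mel r{h-e}r\ge0$. For $n=0,1$, the Cauchy-Schwarz inequality gives
\begin{equation}
\Bigl\lVert\sum_{m\ge2}\bJ_{nm}r_m\Bigr\rVert_M^2
\le\Bigl(\sum_{m\ge2}\frac{\norm{\bJ_{nm}}_M^2}{\Delta_{m0}-e}\Bigr)
\sum_{\substack{m\ge2\\m-n\ \rm odd}}(\Delta_{m0}-e)\norm{r_m}^2 .
\end{equation}
The first factor is at most $2\chi$, where $\chi=\chi(e)$. The two values of
$n$ involve disjoint sets of $m$, so $\norm{P\bJ r}_M^2\le\chi w$. Since
$P\bB u=P\bB\psi+P\bJ r$, it follows that
\begin{equation}
\norm{P\bB u}_M^2\le\bigl(\norm{\bB\psi}_M+\sqrt{\chi w}\bigr)^2
\le(1+\chi)\bigl(\norm{\bB\psi}_M^2+w\bigr).
\end{equation}
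Using $h\ge0$ and Eq.~\eqref{S:upper}, we find
\begin{equation}
\mel\psi H\psi=\mel uhu+\half\bigl(\norm{\bB\psi}_M^2+w\bigr)+e\norm r^2
\ge\frac{\mel u{\HR-\delta}u}{1+\chi}+e\norm r^2 .
\end{equation}
The right-hand side is block diagonal. By the min-max principle
\cite{ReedSimon}, $E_j\ge\min\{e,(e_j-\delta)/(1+\chi)\}$. For $e=e_j$, the
minimum is attained by the second entry. Thus
$e_j-\delta\le[1+\chi(e_j)]E_j$, which is Eq.~\eqref{eq:bound}. The errors of
$e_j$ and $e_0$ are both nonnegative, and the right-hand side of
Eq.~\eqref{eq:bound} is nondecreasing in $j$. It therefore also bounds the
error of $e_j-e_0$.

The Thomas-Reiche-Kuhn sum rule reads
\begin{equation}\label{S:TRK}
2C_*\sum_{m\ge2}\Delta_{mn}\abs{\phi_{mn}}^2=1-(-1)^nf,\qquad n=0,1,
\end{equation}
and implies $f\le1$. Let $\Phi_\pm$ be the Gaussian states of the modes that
are annihilated by $K(\bphi\mp\bs\phi_{10})+i\bQ$. On the two-dimensional
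space spanned by $\ket\pm\Phi_\pm$ we have
$P\bB u=-i\bc\,\Delta_{10}\phi_{10}\sigma^yu$. Hence
$\half\norm{P\bB u}_M^2=\rho f\Delta_{10}\norm u^2/4$. Inserting this and
$\mel uhu\le\Delta_{10}\norm u^2$ into Eq.~\eqref{S:upper} proves
Eq.~\eqref{eq:doublet}.

\section{Solution of the gauge criterion}
Replace $W$ by $\phiq^2/2L_*$. The ground state of this linear circuit is a
real Gaussian. In the flux gauge, completing the square brings it to the form
\begin{equation}\label{S:gauss}
\exp\Bigl[-\frac{\phiq^2}{4v}
-\half(\bphi-\be\phiq)\cdot\tilde K(\bphi-\be\phiq)\Bigr],\qquad
v=\ev{\phiq^2},\qquad\eta_k=\frac{\ev{\phi_k\phiq}}v,
\end{equation}
with $\tilde K>0$. For a linear circuit with capacitance matrix $\mathcal C$
and inverse inductance matrix $\mathcal V$, the ground-state covariance of
the fluxes is $\pi^{-1}\int_0^\infty d\nu\,(\nu^2\mathcal C+\mathcal V)^{-1}$,
as one checks for each normal mode. The qubit column $(g_{\rm q},g_k)$ of this
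inverse obeys
\begin{equation}
(\nu^2+\omega_k^2)g_k=\omega_k^2g_{\rm q},\qquad
(L_*^{-1}+\CS\nu^2)g_{\rm q}+\sum_k\frac{g_{\rm q}-g_k}{L_k}=1 .
\end{equation}
Thus $g_{\rm q}=G$, and $v$ and $\be$ are given by Eqs.~\eqref{eq:G} and
\eqref{eq:eta}.

In the gauge $\be$, the state \eqref{S:gauss} is a product. We insert it into
the Schr\"odinger equation and compare the terms proportional to
$\phi_k\phi_l$, $\phi_k\phiq$, and $\phiq^2$. With $a=1/2v$, this gives
\begin{equation}
\tilde KM\tilde K=L^{-1},\qquad\frac a{\CS}\tilde K\be=L^{-1}\bs,\qquad
\frac{a^2}{\CS}=\frac1{L_*}+\Lambda .
\end{equation}
The first equation shows that $\tilde K=K$. The second then becomes
$MK\bs=a\be/\CS=(a/C_*)M\bc$, which is Eq.~\eqref{eq:crit} with
$\Omega=a/C_*$. By Eq.~\eqref{S:rel}, $\Lambda=\rho C_*\Omega^2$. The third
equation now reads $(1+\rho)C_*\Omega^2=L_*^{-1}+\rho C_*\Omega^2$, so
$C_*\Omega^2=L_*^{-1}$. Together with $\Omega=1/(2vC_*)$, this proves
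Eq.~\eqref{eq:Cstar}.

Equation~\eqref{eq:deltaopt} follows from Eqs.~\eqref{eq:crit} and
\eqref{S:rel}. For Eq.~\eqref{eq:chiopt} we use in addition the sum rule
\eqref{S:TRK} and, for $m\ge2$,
\begin{equation}
\frac{\Omega+\Delta_{mn}}{\Delta_{mn}}\le
\frac{\Omega+\Delta_{21}}{\Delta_{21}},\qquad
\frac{\Omega+\Delta_{mn}}{\Delta_{m0}-e}\le
\frac{\Omega+\Delta_{20}}{\Delta_{20}-e}.
\end{equation}

\section{Optimality}
In this section, energies refer to Eq.~\eqref{eq:H} without a shift, and
primes mark quantities in the gauge $\be'$. We have $d_1>0$, because
$\phiq\ket1$ vanishes at the origin and $\ket0$ does not. Moreover, $d_0=0$
would make $\phiq\ket0$ an eigenstate, which forces $\ket0$ to be Gaussian
and $W$ to be harmonic. The variance $v$ increases continuously and strictly
from $0$ to $\infty$ with $L_*$, so Eq.~\eqref{eq:match} has a unique
solution. If instead $C'=C_*(L_*)$, then $C'$ stays in
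$[\CS,\CS+\sum_kC_k]$. In that case $\bar d$ is a continuous function of
$L_*$ with values in a compact subset of $(0,\infty)$. A self-consistent
solution exists by the intermediate value theorem.

Define
\begin{equation}
F(\be')=\half(h_0+h_1)+\half\bar d\,\Lambda'+\half\mathrm{tr}(K'M').
\end{equation}
We apply Eq.~\eqref{S:square} to Eq.~\eqref{eq:QRM} with
$x=\phi_{10}\sigma^x$ and $p=Q_{10}\sigma^y$. The result is
\begin{equation}
\HR(\be')=F(\be')+\half\bB'^\dag M'\bB'-\frac{\rho'Q_{10}^2}{2C_*'}
+\Bigl[\frac{h_0-h_1}2+\frac{\Lambda'(d_0-d_1)}4
+\frac{\be'\cdot K'\bs'}{\CS}Q_{10}\phi_{10}\Bigr]\sigma^z .
\end{equation}
Here $\rho'/C_*'\le1/\CS$. Equation~\eqref{S:rel} and the Cauchy-Schwarz
inequality give $\abs{\be'\cdot K'\bs'}\le\sqrt{\CS\Lambda'}$. This bounds
$e_0$ from below. On the other hand, the expectation value of
Eq.~\eqref{eq:QRM} in the state $\ket+\Phi_+'$ is $F(\be')$. Hence
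\begin{equation}\label{S:F}
F(\be')-\tau(\be')\le e_0(\be')\le F(\be').
\end{equation}

Next we minimize $F$. Consider the linear circuit with $v=\bar d$ in the
gauge $\be'$, and take the trial state
$\exp(-\phiq^2/4\bar d-\bphi\cdot K'\bphi/2)$. Its energy is $F(\be')$ plus a
term that does not depend on $\be'$. For $\be'=\be$, the trial state is the
exact ground state \eqref{S:gauss}. The spectrum is gauge invariant, so $\be$
is a global minimizer of $F$.

Finally, $\mathrm{tr}(K'M')=\mathrm{tr}\,(L^{-1/2}M'L^{-1/2})^{1/2}$ is the
trace norm of the $N\times(N+1)$ matrix
$L^{-1/2}\bigl(\mathrm{diag}(C_k^{-1/2}),\,\be'/\sqrt{\CS}\bigr)$. This
matrix is affine in $\be'$, so its norm is convex. Therefore
$F(\be')-\half\bar d\,\norm{\be'-\be}_L^2$ is convex. It is stationary at
$\be$, and hence minimal there:
\begin{equation}
F(\be')-F(\be)\ge\half\bar d\,\norm{\be'-\be}_L^2 .
\end{equation}
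Together with Eq.~\eqref{S:F}, this proves Eq.~\eqref{eq:opt}. Because
$e_0(\be)\ge E_0$, the right-hand side of Eq.~\eqref{eq:opt} is also a lower
bound on $e_0(\be')-E_0$.

\section{Deep wells, detailed}
We begin with two estimates that hold for any doublet at any well depth. The
function $\sgn(\phiq)\ket1$ is continuous and even, and it has the same mean
energy as $\ket1$. Its weight outside $\ket0$ is thus at most
$\Delta_{10}/\Delta_{20}$. By parity,
\begin{equation}\label{S:sgn}
\norm{P^\perp\sgn(\phiq)\ket n}^2=1-\abs{\mel0{\sgn(\phiq)}1}^2
\le\frac{\Delta_{10}}{\Delta_{20}},\qquad n=0,1 .
\end{equation}
Let $\kappa=W''(\phiw)$ and $\Omega'=\sqrt{\kappa/C'}$. The nonlinear part of
the current within a well is $I=W'(\phiq)-\kappa(\phiq-\phiw\sgn\phiq)$. The
equation of motion gives
$C'(\Delta_{mn}^2-\Omega'^2)\phi_{mn}=(I-\kappa\phiw\sgn\phiq)_{mn}$, and so
\begin{equation}\label{S:var}
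\sum_{m\ge2}(\Delta_{mn}-\Omega')^2\abs{\phi_{mn}}^2
\le\frac{\bigl(\norm{I\ket n}+\kappa\phiw
\sqrt{\Delta_{10}/\Delta_{20}}\bigr)^2}{C'^2(\Omega'+\Delta_{21})^2}.
\end{equation}

Now we scale, and display $z$ explicitly. The doublet belongs to
$z\Qq^2/2C'+W/z$, where we set $\min W=0$. We use the harmonic approximation
theorem \cite{Simon}: for a smooth, nonnegative, confining potential with
finitely many zeros, all nondegenerate, the $j$th eigenvalue converges as
$z\to0$ to the $j$th eigenvalue of the direct sum of the harmonic
approximations at the zeros. In particular, the energies $\epsilon_0$ and
$\epsilon_1$ of the doublet stay bounded, and
$\Delta_{20},\Delta_{21}\to\Omega'$.

For a real, locally Lipschitz function $g(\phiq)$ of polynomial growth,
integration by parts gives
\begin{equation}\label{S:IMS}
\mel n{g\,(z\Qq^2/2C'+W/z-\epsilon_n)\,g}n=\frac z{2C'}\mel n{g'^2}n .
\end{equation}
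Let $y=\abs{\phiq}-\phiw$, so that $W\ge\alpha y^2$ for some $\alpha>0$. We
take $g=\abs y^l$ and drop the kinetic term. This gives
$\alpha\ev{y^{2l+2}}\le z\epsilon_n\ev{y^{2l}}+z^2l^2\ev{y^{2l-2}}/2C'$. By
induction, $\ev{y^{2l}}=O(z^l)$ for every $l$. The probability of
$\abs{\phiq}<\phiw/2$ is therefore $O(z^\infty)$, that is, smaller than any
power of $z$. Next we take an odd $g$ that equals $\sgn\phiq$ outside this
interval. Then $g\ket0$ is an odd trial state, and Eq.~\eqref{S:IMS} gives
$\Delta_{10}=O(z^\infty)$.

It follows that $Q_{10}$ and $f$ are $O(z^\infty)$. By Eq.~\eqref{S:sgn},
$\sgn(\phiq)\ket1=\pm\ket0+O(z^\infty)$ in norm. All moments are bounded, so
the expectation values of $\phiq^2$ and of $W$ in the two states differ by
$O(z^\infty)$. The same then holds for the kinetic energy
$\epsilon_n-\ev W/z$. Hence
\begin{equation}\label{S:tau}
\tau(\be')=O(z^\infty)\,\bigl(1+\abs{\be'}^2\bigr).
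\end{equation}

The function $\abs I$ is bounded by $y^2$ times a polynomial, so
$\norm{I\ket n}=O(z)$. In Eq.~\eqref{S:var}, the factors $1/z$ of $I$,
$\kappa$, and $C'$ cancel, and the right-hand side is $O(z^2)$. The sum rule
gives $\sum_{m\ge2}\Delta_{mn}\abs{\phi_{mn}}^2=z/2C'+O(z^\infty)$, so
$d_n=\sum_{m\ge2}\abs{\phi_{mn}}^2=O(z)$. The Cauchy-Schwarz inequality then
yields
\begin{equation}\label{S:d}
d_n=\frac z{2C'\Omega'}+O(z^{3/2}).
\end{equation}
The statements of the main text now follow.

(i) Suppose that $e_0(\be')\le e_0(\be)$, with $\be$ fixed by
Eq.~\eqref{eq:match}. The weights $\bar d/(zL_k)$ in Eq.~\eqref{eq:opt} have
positive limits. Equation~\eqref{S:tau} thus forces
$\abs{\be'-\be}=O(z^\infty)$.

(ii) For the choice \eqref{eq:curv} and $C'=C_*$, we have $\Omega'=\Omega$.
Equations \eqref{eq:deltaopt} and \eqref{S:var} give
$\delta=(\rho C_*/2z)\,O(z^2)=O(z)$. By Eq.~\eqref{eq:doublet},
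$e_j-E_j=O(z)$ for $j=0,1$.

(iii) Suppose that a fixed gauge $\be'$ has $e_0-E_0\to0$ along some sequence
$z\to0$. By Eqs.~\eqref{eq:opt} and \eqref{S:d}, $\be'$ is the gauge
\eqref{eq:eta} with $4v^2=1/(\kappa C')$. This gauge is not uniform if two
frequencies $\omega_k$ differ. By Eq.~\eqref{eq:Cstar}, its dressed
capacitance is $L_*\kappa C'$. If $C'$ is this dressed capacitance, then
$L_*\kappa=1$, which is Eq.~\eqref{eq:curv}.

\section{Weak coupling, detailed}
We scale $C_k\to\lambda^2C_k$ at fixed $\omega_k$ and expand in $\lambda$.
With $\phi_k=(a_k+a_k^\dag)/\sqrt{2C_k\omega_k}$ and
$Q_k=i\sqrt{C_k\omega_k/2}\,(a_k^\dag-a_k)$, the coupling of order $\lambda$
has the qubit matrix elements
\begin{equation}
V_{mn}=-\phi_{mn}\sum_k\sqrt{\frac{C_k\omega_k}2}
\Bigl\{[\omega_k-\eta_k(\Delta_{mn}+\omega_k)]a_k^\dag
+[\omega_k+\eta_k(\Delta_{mn}-\omega_k)]a_k\Bigr\}.
\end{equation}
The terms of order $\lambda^2$, including $\Hq-H_*$ for the dressed doublet,
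give the same first-order shift in $H$ and $\HR$. The second-order shifts
differ by the intermediate states with $m\ge2$:
\begin{equation}
e-E=\sum_k\sum_{m\ge2}\frac{C_k\omega_k}2\abs{\phi_{mn}}^2
\Bigl\{(n_k+1)\frac{[\omega_k-\eta_k(\Delta_{mn}+\omega_k)]^2}
{\Delta_{mn}+\omega_k}
+n_k\frac{[\omega_k+\eta_k(\Delta_{mn}-\omega_k)]^2}
{\Delta_{mn}-\omega_k}\Bigr\}.
\end{equation}
The second term is absent for $n_k=0$. For $n_k\ge1$, its denominator is
positive because the level lies below $\Delta_{20}$. Collecting the terms
proportional to $n_k$ gives Eq.~\eqref{eq:second}. The gauge-dependent part
of the braces is $-2\omega_k\eta_k+[\omega_k+(2n_k+1)\Delta_{mn}]\eta_k^2$.
It is linear in $\Delta_{mn}$, so the sum over $m$ is fixed by $d_n$ and the
sum rule \eqref{S:TRK}. Minimizing over each $\eta_k$ gives
Eq.~\eqref{eq:weak}.

\section{Single resonator and transmission line, detailed}
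For $N=1$ we have $M=(1+\rho)/C_1$, $K=C_1\omega_1/\sqrt{1+\rho}$, and
$\Omega=\Omega_{\rm p}/\sqrt{1+\rho}$. The criterion \eqref{eq:crit} becomes
$(1-\eta_1)\omega_1=\eta_1\Omega_{\rm p}$, which is Eq.~\eqref{eq:single}.

For $z\to0$ with Eq.~\eqref{eq:curv}, the quantities $\delta$ and
$\Delta_{10}$ and the bounded $\sigma^y$ term of $P\bB P$ all vanish. The
spectrum of $\HR$ therefore tends to two copies of an oscillator with
frequency $KM=\omega_1\sqrt{1+\rho}$. By the harmonic approximation theorem,
the true spectrum tends to two copies of that of the linear circuit. Its
normal frequencies obey
\begin{equation}
\Omega_+\Omega_-=\omega_1\Omega_{\rm p},\qquad
(\Omega_++\Omega_-)^2=(\omega_1+\Omega_{\rm p})^2+\frac{C_1}{\CS}\omega_1^2
=(1+\rho)(\omega_1+\Omega_{\rm p})^2 .
\end{equation}
For $\omega_1/\Omega_{\rm p}\to0$ at fixed $\rho$, this gives
$\Omega_-/\omega_1\to1/\sqrt{1+\rho}$, and so $e_2/E_2\to1+\rho$. In the same
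limit, the right-hand side of Eq.~\eqref{eq:chiopt} tends to $\rho$. The
bound \eqref{eq:bound} is thus saturated for every $\rho$.

For the line, the expansion $\tanh x=\sum_k2x/[x^2+(k-\half)^2\pi^2]$ gives
the stated $\omega_k$ and $L_k$. All its terms are positive, so $Y\le1/R$ for
every $N$. With $\nu=\Omega_{\rm p}t$ we obtain
\begin{equation}
v\ge\frac1\pi\sqrt{\frac{L_*}{\CS}}\int_0^\infty\frac{dt}{1+2\zeta t+t^2}
=\frac1\pi\sqrt{\frac{L_*}{\CS}}\,\frac{\arccos\zeta}{\sqrt{1-\zeta^2}} .
\end{equation}
Since $1+\rho=L_*/(4v^2\CS)$, this proves Eq.~\eqref{eq:line}. The factors
that multiply $\rho$ in Eqs.~\eqref{eq:deltaopt} and \eqref{eq:chiopt} are
continuous functions of $C_*$, and $C_*$ stays in a compact interval that
does not depend on $N$ or $T$. The error is therefore $O(\zeta)$ uniformly.

A uniform gauge $\eta'$ has $\Lambda'=2N(1-\eta')^2/RT$. The gauge $\be$
fixed by Eq.~\eqref{eq:match} has
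$\Lambda\le(1+\rho)/L_*=1/(4\CS\bar d^2)$, independently of $N$. We insert
$\norm{\be'-\be}_L\ge\sqrt{\Lambda'}-\sqrt\Lambda$ into Eq.~\eqref{eq:opt}
and use $\half\bar d-\tfrac14\abs{d_1-d_0}=\half\min(d_0,d_1)$. This proves
Eq.~\eqref{eq:div}.

Finally, for $n_k=0$ the $k$th term of Eq.~\eqref{eq:second} tends to
$(1-\eta')^2d_n/RT$ as $k\to\infty$. The second-order error of the qubit
frequency is therefore $(1-\eta')^2(d_1-d_0)N/RT+o(N)$. The bound on the
error of the lowest photon frequency follows from the term proportional to
$n_1\eta_1^2$ in Eq.~\eqref{eq:second} and the sum rule \eqref{S:TRK}.
\end{document}
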